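\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathbb M^2(\kappa)}
\newcommand{\LL}{\mathbb L^2(-K)}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\diam}{diam}

\title[Timelike curvature of generalized cones]
{A direct proof of timelike curvature bounds for generalized cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification.} 53C23, 53C50, 51K10.
Keywords: generalized cones, Lorentzian length spaces, 4-point condition}

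\begin{document}

\begin{abstract}
Ketterer proved that a generalized Lorentzian cone $-I\times_fX$ has timelike
curvature bounded from below by $-K$ if $f$ is continuous and
$\mathcal FK$-concave and $X$ is an Alexandrov space with the matching lower
curvature bound. We give a short, self-contained proof. The time separation
function of a cone is given by a one-dimensional integral, and we obtain the
4-point condition by differentiating this integral twice. We use no smoothing,
no convergence of spaces and no comparison theorem for smooth warping
functions. The same argument allows a weaker bound on the fiber and gives
comparison neighborhoods that extend over the whole base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Warping is one of the few constructions that reliably turn a space with a
curvature bound into another one. For metric spaces the relevant conditions were
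found by Alexander and Bishop \cite{AB04}. In Lorentzian signature the basic case
is the generalized cone $-I\times_fX$, which is built from an open interval $I$, a
continuous function $f:I\to(0,\infty)$ and a geodesic metric space $X$. It is the
nonsmooth counterpart of a Robertson--Walker spacetime.

Alexander, Graf, Kunzinger and S\"amann \cite{AGKS} introduced these cones as
examples of Lorentzian pre-length spaces \cite{KS}, and they proved timelike
curvature bounds for smooth $f$. Ketterer recently removed the smoothness
assumption. Recall that $f$ is $\mathcal FK$-concave if the distribution
$f''+Kf$ is nonpositive. We write $|\partial f|$ for the local slope of $f$, which
equals $|f'|$ wherever $f$ is differentiable.

\begin{theorem}[{\cite[Theorem 1.1]{Ket}}]\label{th:main}
Let $f:I\to(0,\infty)$ be a continuous, $\mathcal FK$-concave function on an open
interval, and let $X$ be an Alexandrov space with curvature bounded from below by
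\[K_f=-\inf_I\{Kf^2+|\partial f|^2\}.\]
Then $-I\times_fX$ has timelike curvature bounded from below by $-K$.
\end{theorem}

The proof in \cite{Ket} mollifies $f$, rescales $X$ and applies the theorem of
\cite{AGKS}. That theorem in turn rests on the triangle comparison theorem for
smooth semi-Riemannian manifolds \cite{AB08}. To return to $f$, Ketterer develops
$\ell$-convergence, proves that the approximating cones $\ell$-converge, and
proves that the curvature bound is stable.

\smallskip
\paragraph{\bf A. A direct proof}
We show that Theorem \ref{th:main} needs none of these results. The time
separation function of the cone is
\[
\tau\big((s,x),(t,y)\big)=\max\Big\{0,\ \inf_{c\ge0}\Big(\int_s^t
\sqrt{1+c^2/f^2}-c\,|x,y|\Big)\Big\}.
\]
This is monotone in the distance $|x,y|$, so any four points can be moved into the
cone over a model plane. There we differentiate the formula twice along a
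geodesic. The second derivative involves only $f$ and $f'$, and the measure $f''$
enters through a single Sturm comparison. For this reason a nonsmooth $f$ causes no
extra work. The only geometric facts that we quote are trigonometric identities in
the model planes.

\smallskip
\paragraph{\bf B. A weaker assumption}
The argument proves the following more general statement.

\begin{theorem}\label{th:general}
Let $K,\kappa\in\R$, and let $f:I\to(0,\infty)$ be continuous with
\begin{equation}\label{eq:hyp}
f''+Kf\le0\qquad\text{and}\qquad ff''-(f')^2\le\kappa
\end{equation}
in the sense of distributions. Let $X$ be a geodesic space with curvature bounded
from below by $\kappa$. Then $-I\times_fX$ has timelike curvature bounded from
below by $-K$. More precisely, $I\times V$ is a comparison neighborhood for every
$\kappa$-region $V\subset X$ (Definition \ref{def:region}).
\end{theorem}

The first inequality in \eqref{eq:hyp} makes $f$ locally semiconcave, so the second
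one is a meaningful inequality between measures. The quantity $ff''-(f')^2$ is
familiar from the timelike convergence condition for smooth warped products
(cf.\ \cite{ARS}). It also appears in a necessary condition for curvature-dimension
bounds in \cite[Section 4]{CKS}. We treat sectional curvature only, and do not
revisit the results of \cite{Ket} on stability, curvature-dimension conditions and
pre-compactness.

Several of our steps adapt known ideas. Fiber independence and the reduction to a
fiber of constant curvature are in \cite[Theorems 3.29 and 5.3]{AGKS}, where the
reduction is done for triangles. The formula for $\tau$ comes from the classical
separation of variables in the Hamilton--Jacobi equation, and it is an explicit
instance of the Lorentzian distance formula (see \cite{Min}). Passing from Jacobi
fields to comparison of hinges is the usual route in smooth spacetimes
\cite{Har,AB08}. Our last step parallels the deduction of the 4-point condition from
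angle comparison in \cite[Proposition 4.9]{BKR}. What we add is that for cones all of
this can be done explicitly, at the given regularity of $f$.

\subsection{Overview}
Section \ref{sec:prel} fixes the definitions. In Section \ref{sec:cones} we compute
the time separation function. In Section \ref{sec:model} we prove hinge comparison
for cones over model planes. The two theorems are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

Let $\sin_K:\R\to\R$ solve $v''+Kv=0$ with $v(0)=0$, $v'(0)=1$. We put
\[
\cos_K=\sin_K',\qquad \cot_K=\cos_K/\sin_K,\qquad \md_K(r)=\int_0^r\sin_K,
\]
so that $\cos_K=1-K\md_K$. Let $\pi_K=\pi/\sqrt K$ for $K>0$, and $\pi_K=\infty$
otherwise. The function $\md_K$ is strictly increasing on $[0,\pi_K)$.

\subsection{Alexandrov spaces}
Let $\MM$ be the Riemannian model plane of curvature $\kappa$, and let
$\tilde\angle$ denote comparison angles in $\MM$. In a degenerate triangle, an angle
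that is not determined by the side lengths is taken to be $0$. We use the quadruple
form of the lower curvature bound \cite{BGP}, \cite[Chapter 10]{BBI}.

\begin{definition}\label{def:region}
An open subset $V$ of a geodesic space $X$ is a \emph{$\kappa$-region} if any three of
its points have a comparison triangle in $\MM$ and
\[
\tilde\angle x_0ox_1+\tilde\angle x_1ox_2+\tilde\angle x_2ox_0\le2\pi
\qquad\text{for all }o,x_0,x_1,x_2\in V.
\]
The space $X$ has \emph{curvature bounded from below by $\kappa$} if it is covered by
$\kappa$-regions.
\end{definition}

The next lemma is a planar case of the $(1+n)$-point comparison in \cite{AKP}.

\begin{lemma}\label{lem:plane}
For points $o,x_0,x_1,x_2$ of a $\kappa$-region there are
$\hat o,\hat x_0,\hat x_1,\hat x_2\in\MM$ with $|\hat o,\hat x_i|=|o,x_i|$ and
$|\hat x_i,\hat x_j|\ge|x_i,x_j|$ for all $i,j$.
\end{lemma}

\begin{proof}
Increase the three comparison angles within $[0,\pi]$ until their sum is $2\pi$. From a
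point $\hat o$ draw three geodesics of lengths $|o,x_i|$ that enclose these angles.
Increasing an angle does not shorten the opposite side.
\end{proof}

\subsection{Timelike sectional curvature bounds}
Let $\LL$ be the Lorentzian model plane of curvature $-K$, with time separation function
$\bar\tau$. As in \cite{Ket}, curvature bounds are defined by the 4-point condition of
\cite{BKR}. For its equivalence with triangle comparison see \cite[Theorem 5.1]{BKR}.

Consider points $z_2\le z_1\ll x\ll y$ with $\tau(z_2,y)<\pi_K$ in a Lorentzian
pre-length space $Y$. A \emph{comparison configuration} consists of points
$\bar z_2,\bar z_1,\bar x,\bar y\in\LL$ with
\[
\bar\tau(\bar x,\bar y)=\tau(x,y),\quad \bar\tau(\bar z_i,\bar x)=\tau(z_i,x),\quad
\bar\tau(\bar z_i,\bar y)=\tau(z_i,y)\qquad(i=1,2),
\]
such that $\bar z_1$ and $\bar z_2$ are on opposite sides of the geodesic through
$\bar x$ and $\bar y$.

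\begin{definition}\label{def:tcbb}
An open set $U\subset Y$ is a \emph{comparison neighborhood} for the bound $-K$ if
\begin{enumerate}
\item[(i)] $(U\times U)\cap\{\tau<\pi_K\}$ is open and $\tau$ is continuous on it;
\item[(ii)] $\tau(z_2,z_1)\ge\bar\tau(\bar z_2,\bar z_1)$ for all configurations in $U$
as above;
\item[(iii)] condition (ii) also holds after reversing the time orientation.
\end{enumerate}
If such sets cover $Y$, then $Y$ has \emph{timelike curvature bounded from below by $-K$}.
\end{definition}

The angle $\omega\ge0$ between two future directed unit vectors $v,v'$ of a Minkowski
space is given by $\cosh\omega=-\langle v,v'\rangle$. It is their distance in hyperbolic
space, so it satisfies the triangle inequality. Angles between timelike geodesics always
refer to future directed velocities. We set
\[
\Phi(a,\sigma,\omega)=\md_K(a+\sigma)+\sin_K(a)\sin_K(\sigma)(\cosh\omega-1).
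\]
Suppose that a timelike triangle in $\LL$ has sides of lengths $a,b,d<\pi_K$, and that
the first two meet at the angle $\omega$. The law of cosines \cite[Section 2]{BS} reads
\begin{equation}\label{eq:cos}
\md_K(d)=\begin{cases}
\Phi(a,b,\omega)&\text{if they meet at the middle vertex,}\\
\Phi(a,-b,\omega)&\text{if they meet at the first or last vertex.}
\end{cases}
\end{equation}

\section{Generalized cones}\label{sec:cones}

In this section $f:I\to(0,\infty)$ is continuous and $X$ is any geodesic space.
A Lipschitz curve $(\alpha,\beta)$ in $I\times X$ is \emph{future directed causal} if
$\alpha'>0$ and $\alpha'\ge f(\alpha)|\beta'|$ a.e. It is \emph{timelike} if the last
inequality is strict a.e. Its length is
$\int\sqrt{(\alpha')^2-f(\alpha)^2|\beta'|^2}$. These curves define the relations $\le$
and $\ll$ on $-I\times_fX$. The time separation $\tau(p,q)$ is the supremum of the lengths
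of future directed causal curves from $p$ to $q$, or $0$ if there are none \cite{AGKS}.

For $c\in\R$ we put $w=\sqrt{f^2+c^2}$, and we define functions of $(s,t,c)$ by
\[
S=\int_s^t\frac wf,\qquad R=\partial_cS=\int_s^t\frac c{fw},\qquad
P=S-cR=\int_s^t\frac fw .
\]
Let $\eta(s,t)=\int_s^t1/f$. For $s<t$ we have $\partial_cR=\int_s^tf/w^3>0$, so
$R(s,t,\cdot)$ is an increasing bijection of $\R$ onto $(-\eta,\eta)$. By the implicit
function theorem its inverse $c(s,t,r)$ is $C^1$ in all variables. For $s,t\in I$ and
$r\ge0$ we define
\[
T(s,t,r)=\begin{cases}P\big(s,t,c(s,t,r)\big)&\text{if }r<\eta(s,t),\\
0&\text{otherwise.}\end{cases}
\]

Let $\beta$ be a unit speed geodesic in $X$. A \emph{lift} of $\beta$ with momentum
$c\ge0$ is a curve $\gamma(\sigma)=\big(t(\sigma),\beta(\lambda(\sigma))\big)$ with
\begin{equation}\label{eq:lift}
\dot t=\cosh\psi,\qquad\dot\lambda=\frac{\sinh\psi}{f(t)},\qquad\text{where }
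f(t)\sinh\psi=c .
\end{equation}
A dot always stands for $d/d\sigma$. A lift is timelike and has unit speed. Since
$\cosh\psi=w/f$, the equations say that between the times $s$ and $t$ the parameters
$\sigma$ and $\lambda$ increase by $P(s,t,c)$ and $R(s,t,c)$.

\begin{lemma}\label{lem:tau}
The function $T$ is continuous, and it is nonincreasing in $r$. On $\{T>0\}$ it is $C^1$, with
\begin{equation}\label{eq:dT}
\partial_tT=\frac wf(t),\qquad\partial_rT=-c,\qquad\text{where }c=c(s,t,r).
\end{equation}
Moreover $\tau\big((s,x),(t,y)\big)=T(s,t,|x,y|)$. If this number is positive, every minimal
geodesic from $x$ to $y$ has a lift of this length from $(s,x)$ to $(t,y)$.
\end{lemma}

We call such a maximizing lift a \emph{segment}.

\begin{proof}
{\bf (1)} If $r<\eta$, the convex function $c\mapsto S-cr$ has its critical point at
$c(s,t,r)\ge0$, where its value is $P>0$. The chain rule then gives \eqref{eq:dT}. If
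$r\ge\eta$, then $S-cr\le\int_s^t(w-c)/f\to0$ as $c\to\infty$. In both cases
\[T=\max\big\{0,\ \inf_{c\ge0}(S-cr)\big\}.\]
Hence $T$ is nonincreasing in $r$ and upper semicontinuous. It is also nonnegative,
continuous on the open set $\{r<\eta\}$ and zero elsewhere. So it is continuous.

{\bf (2)} Let $(\alpha,\beta)$ be a future directed causal curve from $(s,x)$ to $(t,y)$,
and let $c\ge0$. The reverse Cauchy--Schwarz inequality for $(\alpha',f|\beta'|)$ and the
unit vector $(w/f,c/f)$ gives
\[\sqrt{(\alpha')^2-f^2|\beta'|^2}\le\frac wf\,\alpha'-c\,|\beta'|.\]
So the curve has length at most $S-c\,|x,y|$, and $\tau\le T$. If $T>0$, the lift with
momentum $c(s,t,|x,y|)$ of a minimal geodesic from $x$ to $y$ joins the two points and has
length $T$.
\end{proof}

In particular $\tau$ is continuous, and $\tau(p,q)>0$ exactly when $p\ll q$. The reverse
triangle inequality follows by concatenating curves. Thus $-I\times_fX$ is a Lorentzian
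pre-length space.

\section{Generalized cones over model planes}\label{sec:model}

From now on we assume \eqref{eq:hyp}. Being locally semiconcave, $f$ is locally Lipschitz,
and it is differentiable outside a countable set. Its right derivative $f'$ is right
continuous and locally of bounded variation.

\subsection{A Sturm comparison}
Fix $s\in I$ and $c\ge0$, and consider the following functions of $t\ge s$:
\[J_1=w\,\partial_cR,\qquad J_2=f\sin_\kappa R.\]
For smooth $f$ they describe the two normal Jacobi fields that vanish at time $s$ along a
lift in $-I\times_f\MM$. Let $D=\frac wf\frac{d^+}{dt}$ be the right derivative with
respect to the arclength $P$. From $w'=ff'/w$ we get
\begin{equation}\label{eq:DJ}
DJ_1=f'\,\partial_cR+\frac1w,\qquad
DJ_2=\frac{f'w}f\sin_\kappa R+\frac cf\cos_\kappa R .
\end{equation}

\begin{lemma}\label{lem:sturm}
For all $t>s$ we have $P<\pi_K$ and $DJ_1\le\cot_K(P)J_1$. If $R\le\pi_\kappa$, then also
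$DJ_2\le\cot_K(P)J_2$.
\end{lemma}

\begin{proof}
All factors in \eqref{eq:DJ} except $f'$ are locally Lipschitz, so the product rule holds in
the sense of measures. Differentiating in $t$ and using \eqref{eq:hyp}, we find
\begin{align*}
(DJ_1)'&=f''\,\partial_cR\le-K\frac fwJ_1,\\
(DJ_2)'&=\frac{\sin_\kappa R}{f^2w}\Big(f^3f''+c^2\big(ff''-(f')^2-\kappa\big)\Big)
\le-K\frac fwJ_2,
\end{align*}
the latter as long as $R\le\pi_\kappa$. The Wronskian $W_i=DJ_i\sin_KP-J_i\cos_KP$ is right
continuous and vanishes at $s$. As long as $P\le\pi_K$ it satisfies
\[W_i'=\Big((DJ_i)'+K\frac fwJ_i\Big)\sin_KP\le0,\]
and hence $W_i\le0$. If $P$ reached $\pi_K$, we would have $W_1=J_1>0$ there. So $P<\pi_K$,
and the inequalities $W_i\le0$ are the remaining claims.
\end{proof}

By Lemma \ref{lem:tau} it follows that $\tau<\pi_K$ on $-I\times_fX$, for every fiber $X$.

\subsection{Hinge comparison}
Let $Z=-I\times_f\MM$. Geodesics of $\MM$ are extended to all of $\R$. The \emph{velocity}
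of a lift \eqref{eq:lift} in $Z$ is the unit vector $(\cosh\psi,\sinh\psi\cdot\beta'(\lambda))$
of the Minkowski space $\R\times T_{\beta(\lambda)}\MM$.

\begin{proposition}\label{prop:hess}
Let $\gamma$ be a lift of a geodesic $\beta$ of $\MM$, and let $p=(s,x)\in Z$ with
$x\notin\beta(\R)$. Put $h=\tau(p,\gamma)$ and $u=\md_K(h)$. On $\{h>0\}$ the function $u$ is
locally $C^{1,1}$ and satisfies $\ddot u+Ku\ge1$ a.e.
\end{proposition}

\begin{proof}
{\bf (1)} Let $t,\lambda,\psi$ be as in \eqref{eq:lift}, so that $f\sinh\psi$ is constant.
Let $r=|x,\beta(\lambda)|$, and let $\theta$ be the angle between $\beta'(\lambda)$ and the
gradient of $|x,\cdot|$. Since $x\notin\beta(\R)$, we have $0<r<\pi_\kappa$ and
$0<\theta<\pi$. Both are smooth in $\lambda$. We have $dr/d\lambda=\cos\theta$, and
$\sin_\kappa(r)\sin\theta$ is constant by the law of sines. Hence
$d\theta/d\lambda=-\cot_\kappa(r)\sin\theta$.

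In the rest of the proof $c=c(s,t,r)$ is the momentum of the segment from $p$ to
$\gamma(\sigma)$, and $w,J_1,J_2$ refer to this segment. It is a $C^1$ function of $\sigma$.
Write $c=f\sinh\phi$, so that $w=f\cosh\phi$. Since $h=T(s,t,r)$, equation \eqref{eq:dT} gives
\begin{equation}\label{eq:first}
\dot h=\cosh\phi\cosh\psi-\sinh\phi\sinh\psi\cos\theta .
\end{equation}
This is locally Lipschitz in $\sigma$. We abbreviate
\begin{align*}
A&=\sinh\phi\cosh\psi-\cosh\phi\sinh\psi\cos\theta,\qquad B=\sinh\psi\sin\theta,\\
C&=\cosh\phi\sinh\psi-\sinh\phi\cosh\psi\cos\theta .
\end{align*}
Expanding shows that
\begin{equation}\label{eq:alg}
A^2+B^2=\dot h^2-1,\qquad
A\tanh\phi\cosh\psi+C\sinh\psi=\frac{A^2}{\cosh\phi}+B^2\cosh\phi .
\end{equation}

{\bf (2)} Assume that $f$ is differentiable at $t(\sigma)$. This excludes only countably many
$\sigma$. Differentiating $r=R(s,t,c)$ gives
\[
\frac{\sinh\psi\cos\theta}f=\frac{\tanh\phi\cosh\psi}f+\dot c\,\partial_cR,
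\qquad\text{that is,}\qquad\dot c=-\frac A{J_1}.
\]
Since $f\sinh\phi=c$ and $f\sinh\psi$ is constant, we obtain
\[
\dot\phi=-\frac A{wJ_1}-\frac{f'}f\tanh\phi\cosh\psi,\qquad
\dot\psi=-\frac{f'}f\sinh\psi,\qquad
\dot\theta=-\frac{\cot_\kappa r}fB .
\]
By \eqref{eq:first}, $\ddot h=A\dot\phi+C\dot\psi+B\sinh\phi\,\dot\theta$. The second identity
in \eqref{eq:alg} and then \eqref{eq:DJ} turn this into
\[
\ddot h=-\Big(\frac1{wJ_1}+\frac{f'}w\Big)A^2-\frac{f'w+c\cot_\kappa r}{f^2}B^2
=-\frac{DJ_1}{J_1}A^2-\frac{DJ_2}{J_2}B^2 .
\]
Lemma \ref{lem:sturm}, with $P=h$ and $R=r$, yields $\ddot h\ge-\cot_K(h)(\dot h^2-1)$.
Therefore
\[\ddot u=\sin_K(h)\,\ddot h+\cos_K(h)\,\dot h^2\ge\cos_K(h)=1-Ku.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:hinge}
Consider in $Z$ a segment of length $a$ from $p$ to $o$, and a segment of length $b$ with
endpoints $o$ and $q$. Let $\omega$ be the angle between their velocities at $o$.
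\begin{enumerate}
\item If $o\ll q$, then $\md_K\tau(p,q)\ge\Phi(a,b,\omega)$.
\item If $q\ll o$, and $\Phi(a,-\sigma,\omega)>0$ for all $\sigma\in[0,b]$, then
$\md_K\tau(p,q)\ge\Phi(a,-b,\omega)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let the second segment be the lift $\gamma$ of $\beta$, with $\gamma(0)=o$ and
$\gamma(\pm b)=q$. Write $p=(s,x)$ with $x=\exp(-r\xi)$, where $r\in[0,\pi_\kappa]$ is the
length and $\xi$ the final direction of the geodesic under the first segment. By
Lemma \ref{lem:tau}, the numbers $a$, $\omega$ and $\tau(p,q)$ depend continuously on
$(r,\xi)$. The hypothesis in (2) is an open condition. So we may perturb $(r,\xi)$ and assume
that $0<r<\pi_\kappa$ and that $\xi$ is not tangent to $\beta$. Then $x\notin\beta(\R)$, and
Proposition \ref{prop:hess} applies.

We have $h(0)=a$, and $\dot h(0)=\cosh\omega$ by \eqref{eq:first}. The function
$\Phi(a,\cdot,\omega)$ solves $\ddot\Phi+K\Phi=1$ with the same initial data as $u$. For
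$e=u-\Phi(a,\cdot,\omega)$, variation of constants gives
\[
e(\sigma)=\int_0^\sigma\sin_K(\sigma-\zeta)\,(\ddot e+Ke)(\zeta)\,d\zeta\ge0,
\]
provided $h>0$ between $0$ and $\sigma$. This holds for either sign of $\sigma$, because
$|\sigma|\le b<\pi_K$. It remains to see that $h$ has no zero. In case (1) we have $h\ge a$ by
the reverse triangle inequality. In case (2), at the zero closest to $0$ continuity would give
$0=u\ge\Phi>0$.
\end{proof}

\section{Generalized cones and curvature bounds}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
{\bf (0)} Let $V$ be a $\kappa$-region. We check Definition \ref{def:tcbb} for $U=I\times V$.
Condition (i) holds by Lemma \ref{lem:tau}. Reversing the time orientation amounts to
replacing $f(t)$ by $f(-t)$, which preserves \eqref{eq:hyp}. So it suffices to prove (ii).
Let $z_2\le z_1\ll x\ll y$ be points of $U$, with comparison configuration
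$\bar z_2,\bar z_1,\bar x,\bar y$. Put $a_i=\tau(z_i,x)$ and $b=\tau(x,y)$.

{\bf (1)} Apply Lemma \ref{lem:plane} to the four fiber components, with that of $x$ as the
center $o$, and keep the time components. This gives points
$\hat z_2,\hat z_1,\hat x,\hat y\in Z$. By Lemma \ref{lem:tau},
\begin{gather*}
\tau(\hat z_i,\hat x)=a_i,\qquad\tau(\hat x,\hat y)=b,\\
\tau(\hat z_i,\hat y)\le\tau(z_i,y),\qquad\tau(\hat z_2,\hat z_1)\le\tau(z_2,z_1).
\end{gather*}
Choose segments $[\hat z_i,\hat x]$ and $[\hat x,\hat y]$. Let $\omega_i$ be the angle between
them at $\hat x$, and let $\omega$ be the angle between $[\hat z_1,\hat x]$ and
$[\hat z_2,\hat x]$. Let $\bar\omega_i$ and $\bar\omega$ be the corresponding angles at
$\bar x$. Since $\bar z_1$ and $\bar z_2$ are on opposite sides,
$\bar\omega=\bar\omega_1+\bar\omega_2$.

{\bf (2)} By Corollary \ref{cor:hinge}(1) and \eqref{eq:cos},
\[
\Phi(a_i,b,\omega_i)\le\md_K\tau(\hat z_i,\hat y)\le\md_K\tau(z_i,y)=\Phi(a_i,b,\bar\omega_i).
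\]
Hence $\omega_i\le\bar\omega_i$, and so $\omega\le\omega_1+\omega_2\le\bar\omega$.

{\bf (3)} We may assume $\bar z_2\ll\bar z_1$, since otherwise (ii) is trivial. For
$\sigma\in[0,a_1]$ let $\bar q_\sigma$ be the point of $[\bar z_1,\bar x]$ with
$\bar\tau(\bar q_\sigma,\bar x)=\sigma$. Then $0<\bar\tau(\bar z_2,\bar q_\sigma)\le a_2<\pi_K$.
From \eqref{eq:cos} and $\omega\le\bar\omega$ we get
\[
\Phi(a_2,-\sigma,\omega)\ge\Phi(a_2,-\sigma,\bar\omega)
=\md_K\bar\tau(\bar z_2,\bar q_\sigma)>0 .
\]
So Corollary \ref{cor:hinge}(2) applies, and
\[
\md_K\tau(z_2,z_1)\ge\md_K\tau(\hat z_2,\hat z_1)\ge\Phi(a_2,-a_1,\omega)
\ge\md_K\bar\tau(\bar z_2,\bar z_1).
\]
All these time separations lie in $[0,\pi_K)$, where $\md_K$ is strictly increasing. This
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $f''\le-Kf$, and $|\partial f|=|f'|$ a.e., we have
\[ff''-(f')^2\le-Kf^2-|\partial f|^2\le K_f\]
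as measures. So Theorem \ref{th:general} applies with $\kappa=K_f$.
\end{proof}

\begin{remark}
If $X$ is complete and $\diam X\le\pi_\kappa$, then $X$ itself is a $\kappa$-region, by
Toponogov's theorem and the accompanying perimeter bound \cite{BGP,BBI}. The timelike curvature
bound in both theorems is then global. The assumption on the diameter only excludes certain
one-dimensional spaces when $\kappa>0$.
\end{remark}

\begin{remark}
For smooth $f$ the timelike planes of $-I\times_f\MM$ have the sectional curvatures
\[
\frac{f''}f+\frac{ff''-(f')^2-\kappa}{f^2}\,\sinh^2\phi,\qquad\phi\ge0,
\]
by the formulas in \cite[Chapter 12]{ON}. They are all at most $-K$ exactly when
\eqref{eq:hyp} holds. In this sense the assumption of Theorem \ref{th:general} is optimal.
\end{remark}

\begin{example}
Let $f(t)=\exp(-t^2/2)$ on $I=(-1,1)$. Then $f''=(t^2-1)f\le0$ and
$ff''-(f')^2=-f^2\le-\exp(-1)$. By Theorem \ref{th:general}, $-I\times_fX$ has timelike
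curvature bounded from below by $0$ whenever $X$ has curvature bounded from below by
$-\exp(-1)$. On the other hand $f$ is $\mathcal FK$-concave only for $K\le0$, and then
$K_f\ge0$. So Theorem \ref{th:main} covers only nonnegatively curved fibers.
\end{example}

\end{document}
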